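\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\tD}{\tilde{\mathcal D}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

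\title{Edge diffraction of elastic waves: a proof by Gaussian beams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a manifold with edges, the pressure and shear waves diffracted from a nearby point
source are almost $f/2$ derivatives smoother than the incident wave, where $f$ is the
dimension of the fiber. We give a short proof of this theorem of Katsnelson, and of the
general propagation theorem behind it. At frequency $\tau$, the part of the wave whose rays
miss the edge by more than $\tau^{\epsilon-1}$ is a superposition of Gaussian beams that
never touch the edge. The remaining part is small, and the energy estimate keeps it small.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorems of Katsnelson \cite{K} on the diffraction of
elastic waves. An impulse in an isotropic elastic medium sends out a pressure wave and a
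slower shear wave, called the $p$-wave and the $s$-wave. When one of them meets an edge, waves
of both types may leave in all directions around the edge. A few of the outgoing rays are
limits of rays that pass by the edge. These are called geometric, and the others diffracted.
The theorems say that, unless the incident wave is focused on the edge, its strongest
singularities leave only along geometric rays.

\subsection{Basic Setup}
Let $X$ be an $n$-manifold whose boundary fibers over $Y$, with compact fiber $Z$ of dimension
$f$, and let $M=\R_t\times X$. Near the boundary we use coordinates $w=(x,y,z)$, where $x$
defines the boundary, $y\in Y$ and $z\in Z$. The metric is an edge metric, in the normal form
of \cite[Proposition 2.1]{MVW}:
\[
g=dx^2+h(x,y,dy)+xh'(x,y,z,dy)+x^2k(x,y,z,dy,dz).
\]
From now on $h$ and $k$ denote the metrics induced at $x=0$ on $Y$ and on the fibers. The
elastic operator acts on vector fields by
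\begin{equation}\label{eq:P}
P=D_t^2-L,\qquad L=\nabla^*\mu\nabla+\dv^*(\lambda+\mu)\dv+R_0 .
\end{equation}
Here $\lambda,\mu\in C^\infty(X)$ are constant on each boundary fiber, $\mu>0$,
$\lambda+\mu>0$, and $R_0$ is a smooth symmetric endomorphism. In the frame
$\partial_x,\partial_y,x^{-1}\partial_z$, the operator $x^2P$ is a polynomial, with smooth
matrix coefficients, in the edge vector fields $x\partial_t,x\partial_x,x\partial_y,\partial_z$.
As in \cite{K}, we take $f>1$ and use the Friedrichs extension of $L$. By Hardy's inequality,
its form domain $\cD$ has the norm
\begin{equation}\label{eq:form}
\|v\|_{\cD}\simeq\|\nabla v\|+\|x^{-1}v\|+\|v\| .
\end{equation}
We also allow $R_0\in x^{-2}C^\infty$, in the same frame, whenever \eqref{eq:form} holds.
This is the setting of \cite[\S4]{K}.

Write covectors as $-\tau\,dt+\xi\,dx+\eta\cdot dy+\zeta\cdot dz$. The characteristic set
$\Sigma=\Sigma_p\cup\Sigma_s$ is given by the vanishing of
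\[
q_{p/s}=\tau^2-c_{p/s}^2\,|\xi\,dx+\eta\cdot dy+\zeta\cdot dz|_g^2,\qquad
c_p^2=\lambda+2\mu,\quad c_s^2=\mu .
\]
A \emph{ray} is a null bicharacteristic of $q_p$ or $q_s$ over $M^\circ$, parametrized by $t$
and identified with the cone it generates. We normalize $\tau=1$. The half $\tau<0$ of
$\Sigma$ is treated by complex conjugation.

Let $\cH^{p/s}$ be the set of $\alpha=(\bar t,\bar y,\bar z,\bar\eta)$ with
$c_{p/s}|\bar\eta|_h<1$. Each such $\alpha$ is the endpoint on the edge of one incoming ray
$\cF^{p/s}_{I,\alpha}$ and one outgoing ray $\cF^{p/s}_{O,\alpha}$ (Lemma \ref{lem:phi}). We
call these rays \emph{transversal}, and write $\cF^{p/s}_I$, $\cF^{p/s}_O$ for their unions.
Write $\alpha\sim_G\alpha'$ if the two points have the same $(\bar t,\bar y,\bar\eta)$ and a
geodesic of length $\pi$ in the fiber joins $\bar z$ to $\bar z'$. This is the geometric
relation of \cite{MVW,K}. The \emph{geometric continuations} of $\cF_{I,\alpha}$ are the rays
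$\cF_{O,\alpha'}$ of the same type with $\alpha'\sim_G\alpha$. The \emph{forward flowout} of a
covector consists of its positive multiples and, if it lies in $\Sigma$, of its forward ray
and the geometric continuations of that ray.

\begin{definition}\label{def:coinv}
Let $\beta$ lie on $\cF_{I,\alpha}$. The incoming rays of the same type with endpoints near
$\alpha$ form a conic submanifold through $\beta$. A distribution is \emph{coinvolutive
relative to $H^m$ at $\beta$} if, microlocally near $\beta$, it is a finite sum of terms
$A_1\cdots A_jv$ with $j\ge0$ and $v\in H^m$. Here the $A_i$ are classical first order
pseudodifferential operators whose principal symbols are scalar and vanish on this
submanifold.
\end{definition}

\subsection{Past results}
For the scalar wave equation, Cheeger and Taylor \cite{CT} computed the diffracted wave on
product cones by separation of variables. Melrose and Wunsch \cite{MW} treated general cones,
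and introduced the nonfocusing hypothesis of which Definition \ref{def:coinv} is a later form.
Using the methods of Vasy \cite{V}, Melrose, Vasy and Wunsch extended the result to edges
\cite{MVW} and corners \cite{MVW2}. They prove radial point estimates in the edge
pseudodifferential calculus, propagate coisotropic regularity through the edge, dualize, and
interpolate. Katsnelson \cite{K} carried out this program for the elastic system, after
diagonalizing its symbol and estimating the coupling between the two wave types. We know of no
other proof in the elastic case. The later work of Hintz \cite{H1,H2} on cone points also
rests on propagation estimates in calculi adapted to the singularity.

\subsection{Sketch of the results}
Let $u_{t_0,o}$ be the forward solution of $Pu=\delta_{t_0,o}\otimes\Id$. Let
$\cL=\cL^p\cup\cL^s$ be the union of the forward rays from the pole $(t_0,o)$, each followed
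while it stays over $M^\circ$. Our first theorem contains \cite[Theorem 1.3]{K}.

\begin{theorem}\label{thm:fund}
Fix a compact subset of $\partial X$ and a number $\Lambda$ with $\Lambda c_s>2$ on it. If $o$
is close enough to this set, then $u=u_{t_0,o}$ has the following properties for
$t_0<t<t_0+\Lambda x(o)$.
\begin{enumerate}
\item[(a)] It lies in $H^m_{\loc}(M^\circ)$ for all $m<-n/2+1$, and is microlocally Lagrangian
along $\cL$. Every other point of $\WF(u)$ lies on a ray issuing from the edge.
\item[(b)] For all $r<-n/2+1+f/2$ we have $\WF^r(u)\subset\overline{\cL}$. Moreover, let
$\cF_{I,\alpha}$ be the first $p$-ray, or the first $s$-ray, from the pole to reach the edge.
Then $u\in H^r$ along every outgoing $p$-ray and $s$-ray with the same
$(\bar t,\bar y,\bar\eta)$ that is not a geometric continuation of $\cF_{I,\alpha}$.
\item[(c)] Until a short time after the first $p$-ray reaches the edge,
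$\WF(u)\subset\cL\cup\cF^p_O\cup\cF^s_O$.
\end{enumerate}
\end{theorem}

The second theorem contains the main theorem \cite[Theorem 13.5]{K}, which is the case
$\bullet=p$. The $b$-Sobolev spaces in it are recalled in Section \ref{sec:domains}.

\begin{theorem}\label{thm:main}
Let $u\in H^{-\infty}_{b,\tD,\loc}(M)$ solve $Pu=0$, and let $\alpha\in\cH^p$. Let
$\mathbf I\subset(-\infty,t(\alpha))$ be a compact interval close enough to $t(\alpha)$.
Suppose that $u=u_0+u_1$ on $\mathbf I\times X$, where
$u_0\in H^{m+1}_{b,\tD'}(\mathbf I\times X)$, and $u_1\in\cE'(M^\circ)$ is coinvolutive
relative to $H^m$ at the points of $\cF^p_I\cup\cF^s_I$ over $\mathbf I$. Then, for
$\bullet=p$ or $s$,
\[
\cF^\bullet_{I,\alpha'}\cap\WF^m(u)=\emptyset\ \text{ for all }\alpha'\sim_G\alpha
\quad\Longrightarrow\quad
\cF^\bullet_{O,\alpha}\cap\WF^r(u)=\emptyset\ \text{ for all }r<m .
\]
\end{theorem}

\begin{rem}
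We have made explicit two conventions of \cite{K}. The first is that $\lambda,\mu$ are fiber
constant on $\partial X$. That paper treats $c_{p/s}^{-2}g$ as edge metrics, and its
statements refer to rays ending over every boundary point with $\zeta/x\to0$. On such a ray
$\zeta=o(|t-\bar t|)$, while $\dot\zeta\to-c^{-1}\partial_zc$. So these rays exist only if
$\partial_zc=0$. The second is that the extra singularity $u_1$ is carried there by $p$-rays
\cite[Remark 13.3]{K}. It is then in $H^m$, hence coinvolutive, on $\cF^s_I$.
\end{rem}

\subsection{Plan for the proof}
Shortly before the wave reaches the edge, we expand it in waves of frequency $\tau$ and angular
frequency $\zeta$, chosen so that $\zeta=0$ on the rays that hit the edge. Coinvolutivity
says that the coefficients are those of an $H^m$ function multiplied by a power
$\langle\zeta\rangle^N$. The part $|\zeta|<\tau^\epsilon$ is therefore in $H^{m-N\epsilon}$,
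and it stays there whatever the edge does to it. The rays of the part
$|\zeta|\ge\tau^\epsilon$ miss the edge by about $|\zeta|$ wavelengths. Along them we build
Gaussian beams with $|\zeta|$ as the large parameter. These beams vanish near the edge and
solve the equation up to $O(\tau^{-\infty})$, so they produce no diffracted wave.

Sections \ref{sec:rays}--\ref{sec:diffraction} carry this out. They use microlocal analysis
only on compact subsets of the interior. They apply to every $f\ge1$ and every semibounded
self-adjoint extension of $L$, and so do parts (a) and (b) of Theorem \ref{thm:fund}. Section
\ref{sec:domains} contains two elementary lemmas on the Friedrichs extension, which are needed
for the $b$-spaces and for glancing rays. Section \ref{sec:fund} treats the fundamental
solution.

Several ingredients are borrowed. The beam construction follows Ralston \cite{R}; see
\cite{LRT} for superpositions of beams. Multiplying a system by a cofactor to make its symbol
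scalar is a classical device, used by Dencker \cite{De}. The monotonicity of $x\xi$, the
description of limits of rays, and the coinvolutivity of a point source come from
\cite{MW,MVW}; we reprove what we need. Our contribution is the splitting at
$|\zeta|=\tau^\epsilon$, together with the uniform bounds on the beams that make it work.

\section{Bicharacteristics near the Edge}\label{sec:rays}

In this section we describe the rays that hit the edge, and then those that just miss it. Fix
one of the two speeds $c$, and write $q=\tau^2-G$. Then
\[
G=c(y)^2\big(\xi^2+|\eta|_h^2+|\zeta/x|_k^2\big)+xG_1(w;\xi,\eta,\zeta/x),
\]
where $c(y)$ is the boundary value of $c$ and $G_1$ is a quadratic form with smooth
coefficients. Rays are integral curves of $H_{G/2}$ in $\{G=1\}$.

\subsection{Rays that hit the edge}
Put $\Delta=1-c(y)^2|\eta|_h^2$ and, where $\Delta>0$, put $\bar\xi(y,\eta)=\sqrt\Delta/c(y)$.
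Since $\xi,\eta,\zeta/x$ are bounded along a ray, Hamilton's equations give
\begin{equation}\label{eq:ham}
\dot x=c^2\xi+O(x),\qquad \dot y,\ \dot\eta=O(1),\qquad
\frac{d}{dt}|\zeta|_k=O(x),\qquad \frac{d}{dt}(x\xi)=\Delta+O(x).
\end{equation}
The third relation holds because the singular term $|\zeta/x|_k^2$ Poisson commutes with
$|\zeta|_k^2$. If a ray meets the edge at time $\bar t$, then $y$ and $\eta$ have limits, and
$x\le C|t-\bar t|$. If the limit of $\Delta$ is positive, then also
$|x\xi|\ge|t-\bar t|/C$. Hence in that case
\begin{equation}\label{eq:trans}
x\simeq|t-\bar t|,\qquad|\xi|\simeq1,\qquad\zeta=O(x^2).
\end{equation}

\begin{lemma}\label{lem:phi}
Each $\alpha\in\cH$ is the endpoint of exactly one incoming and one outgoing ray, and these are
all the rays that meet the edge with $\Delta>0$. Fix $\bar\eta$, and work near a fiber on which
$\Delta>0$. The incoming $(-)$ rays with this $\bar\eta$ define smooth \emph{ray coordinates}
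$(x,v)$, $v=(\bar t,\bar y,\bar z)$, on $M$ up to $x=0$, and so do the outgoing $(+)$ rays.
Their covectors are $d(\phi_\pm-t)$, where $\phi_\pm(w;\bar\eta)$ is smooth and
\[
G(d\phi_\pm)=1,\qquad\phi_\pm=\bar\eta\cdot y\pm\bar\xi(y,\bar\eta)\,x+O(x^2).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:trans} we may use $x$ as the parameter and solve $G=1$ for
$\xi=\pm(\bar\xi^2-|\zeta/x|_k^2)^{1/2}+x\,\Xi(x,\mathsf w,\zeta/x)$, where
$\mathsf w=(y,z,\eta)$ and $\Xi$ is smooth. The equations of the ray are
$(y,z)'=-\partial_{\eta,\zeta}\xi$ and $(\eta,\zeta)'=\partial_{y,z}\xi$. Substitute
$\zeta=x^2(\nu+\frac12\partial_z\Xi(0,\mathsf w,0))$. Since $\partial_z\bar\xi=0$, they become
$\mathsf w'=A$ and $(x^2\nu)'=x^2B$, with $A,B$ smooth in $(x,\mathsf w,\nu)$. By
\eqref{eq:trans}, we want the solutions with $\nu$ bounded. They satisfy
\[
\mathsf w(x)=\mathsf w(0)+x\int_0^1A|_{\theta x}\,d\theta,\qquad
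\nu(x)=x\int_0^1\theta^2B|_{\theta x}\,d\theta .
\]
Rescale a short interval $[0,x_1]$ to $[0,1]$. This system is then a contraction on a ball of
$C([0,1])$ that depends smoothly on $(x_1,\mathsf w(0))$. So it has a unique solution, which is
smooth in $(x,\mathsf w(0))$. As $(t,y,z)=v+O(x)$, we obtain coordinates.

Pull the canonical one-form back to this family of rays. Both it and its differential are
annihilated by contraction with the direction of the rays. So it is independent of $x$, and
equals its boundary value $d(\bar\eta\cdot\bar y-\bar t)$. Set
$\phi_\pm=\bar\eta\cdot\bar y+t-\bar t$.
\end{proof}

We record one more consequence of \eqref{eq:ham}, using that $x\xi\to0$ at the edge:
\begin{equation}\label{eq:once}
\parbox{0.85\textwidth}{if $\Delta\ge\Delta_0>0$ at one point of a ray, and $x$ and the elapsed
time are small in terms of $\Delta_0$, then $x\xi$ increases strictly. The ray, continued
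geometrically, then meets the edge at most once, and does so transversally.}
\end{equation}

\subsection{Rays that just miss the edge}\label{sec:miss}
Let $\gamma=\cF_{I,\alpha}$ with $\alpha=(\delta,y_*,z_*,\eta_*)$, where $\delta>0$ is small and
fixed. For a parameter $\kappa=(\tau,\eta,\zeta)\in\R^n$ put
\[
S(w,\kappa)=\tau\phi_-(w;\eta/\tau)+\zeta\cdot z .
\]
At $x=0$ we have $d_wS=(-\tau\bar\xi(y,\eta/\tau),\eta,\zeta)$, so
$\det\partial_w\partial_\kappa S\ne0$ for small $x$. Let $\gamma_{w_0,\kappa}$ be the ray whose
spatial covector at $t=0$ is $(w_0,d_wS(w_0,\kappa))$. Then $\gamma=\gamma_{w_*,\kappa_*}$ for
some $w_*$ and $\kappa_*=(1,\eta_*,0)$. We let $w_0$ vary in a small neighborhood $\Omega$ of
$w_*$, and $\kappa$ in a small conic neighborhood $\Gamma$ of $\kappa_*$.

If $\zeta=0$, the ray lies in $\cF_I$. If $\zeta\ne0$, we set
\begin{equation}\label{eq:Phi}
\sigma=|\zeta|/\tau,\qquad\rho=\sigma/x,\qquad\Phi=\phi_\pm(w;\eta/\tau)-t+\sigma\psi,
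\end{equation}
and regard $q(d\Phi)=0$ as an equation for $\psi$. The ray is a characteristic strip of this
equation, with $\tau\,d\Phi$ as its covector. Here and in Section \ref{sec:beams}, a function
is called \emph{bounded} if it and each of its derivatives are bounded uniformly in
$(w_0,\kappa)$.

\begin{definition}
A \emph{leg} is an arc of the ray, with a choice of sign in \eqref{eq:Phi} and coordinates
$(\ell,v)\in\R\times\R^n$ on a tube of fixed radius around the arc, such that:
\begin{enumerate}
\item[(i)] the change of coordinates to $(\log x,t,y,z)$ and its inverse have bounded
differentials, and $|d\psi|\le C$ on the strip;
\item[(ii)] on a neighborhood of fixed size of the strip,
\begin{equation}\label{eq:leg}
\rho^{-1}q(d\Phi)=e\cdot\big(\partial_\ell\psi-K(\ell,v,\partial_v\psi)\big).
\end{equation}
Here $e=e(\ell,v,d\psi)$ and $1/e$ are bounded, and $K$ is real. Moreover $K$ and each of its
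derivatives are $O(\omega(\ell))$, for a weight $0<\omega\le1$ with $\int\omega\,d\ell\le C$.
\end{enumerate}
\end{definition}

So a leg may be long, but its Hamiltonian is integrable along it.

\begin{lemma}\label{lem:legs}
Let $\Omega,\Gamma$ be small and $\zeta\neq0$. For $-2\delta\le t\le4\delta$, the ray
$\gamma_{w_0,\kappa}$ stays in $\{\rho\le C\}$ and is covered by a bounded number of legs, of
total $\ell$-length $O(\log(1/\sigma))$. Consecutive legs overlap in arcs of fixed length, and
their unknowns $\psi$ differ there by a bounded real function.

As $(w_0,\kappa/\tau)\to(w_*,\kappa_*)$, these rays accumulate over $M^\circ$ exactly on $\gamma$
and its geometric continuations. This remains true if $w_0=w_*$ is held fixed.
\end{lemma}

\begin{proof}
\textbf{Step 1: The first leg.} For $t\le\delta/2$ take the sign $-$, $(\ell,v)=(t,w)$ and
$\omega=1$. Then $K=\sigma^{-1}(1-G(d\phi_-+\sigma\partial_w\psi)^{1/2})$, which is smooth down
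to $\sigma=0$. At $\sigma=0$ the initial value of $d\psi$ is
$|\zeta|^{-1}\zeta\cdot(dz-\dot z\,dt)$. In ray coordinates this gives
\begin{equation}\label{eq:dir}
\partial_{\bar z}\psi=(\Id+O(\delta))\,\zeta/|\zeta| .
\end{equation}

\textbf{Step 2: The model equation.} Use ray coordinates $(x,v)$ of either sign, and let
$\dot x=\pm c^2\bar\xi+O(x)$ be the velocity of the rays that define them. Expanding the
quadratic form $q$, and using $x\partial_x=-\rho\partial_\rho$, we get
\begin{equation}\label{eq:eik}
q(d\Phi)=-2\sigma\dot x\,\partial_x\psi+\sigma^2q(d\psi)
=\rho^2\big(2\dot x\,\partial_\rho\psi-Q(x,v;\rho\partial_\rho\psi,\partial_v\psi)\big).
\end{equation}
Here $Q=-x^2q(d\psi)$ is a quadratic form with coefficients smooth up to $x=0$. At $x=0$ it
equals $c^2((\rho\partial_\rho\psi)^2+J^2)$, where $J=|\partial_{\bar z}\psi|_k$.

The parameter $\sigma$ enters \eqref{eq:eik} only through $x=\sigma/\rho$. The \emph{model} is
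the equation with $x=0$. In terms of $R=1/\rho$ and $\Psi=\pm\bar\xi R+\psi$, it reads
\[
(\partial_R\Psi)^2+R^{-2}|\partial_{\bar z}\Psi|_k^2=\bar\xi^2 .
\]
This is the eikonal equation of the exact cone $dR^2+R^2k$. Along its characteristics
$\bar t,\bar y$ and $J$ are constant, and $J\simeq1$ by \eqref{eq:dir}. The point $(R,\bar z)$
moves on a straight line in the flat cone over a geodesic of $Z$. It passes the tip at distance
$J/\bar\xi$ and sweeps out the angle $\pi$. Use the sign $-$ before the closest approach and
$+$ after it. Then
\[
\partial_\rho\psi=\pm J^2\big/\big(\bar\xi+(\bar\xi^2-\rho^2J^2)^{1/2}\big),
\]
which is smooth at $\rho=0$. So $(v,\partial_v\psi)$ is bounded along the whole model
characteristic, and has limits at both ends.

\textbf{Step 3: The other legs.} At $\rho=0$ the last bracket in \eqref{eq:eik} is linear in
$\partial_\rho\psi$, with coefficient $2\dot x\neq0$. For $\partial_v\psi$ in a fixed bounded
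set and $\rho\le2\rho_0$, with $\rho_0$ small, we can therefore solve it as
$\partial_\rho\psi=K_\pm(x,\rho,v,\partial_v\psi)$. The function $K_\pm$ is smooth down to $x=0$
and $\rho=0$. This gives an incoming and an outgoing leg, with
\[
\ell=\log\rho,\qquad K=\rho K_\pm,\qquad\omega=\rho .
\]
On these two legs, Hamilton's equations in the variable $\rho$ differ from those of the model
by $O(x)$, and $\int x\,d\rho=O(\sigma\log(1/\sigma))$.

In the region $\rho\ge\rho_0$, equation \eqref{eq:eik} is smooth in all variables down to
$\sigma=0$. So is the passage from one sign to the other. Indeed, it changes $v$ by $O(x)$, and
it changes $\psi$ by $(\phi_--\phi_+)/\sigma=\rho^{-1}(-2\bar\xi+O(x))$. The model
characteristics cross this region along a compact family of arcs on which $(\rho,\bar z)$ has
nonzero velocity. Taking $\rho$ or a component of $\bar z$ as $\ell$, and the other variables
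as $v$, we cover these arcs and all nearby ones by boundedly many legs with $\omega=1$.

Apply Gronwall's inequality to the legs in turn. It shows that the true characteristic stays
within $O(\sigma\log(1/\sigma))$ of the model one, and so within the region where the legs are
defined. In particular, as $(w_0,\kappa/\tau)\to(w_*,\kappa_*)$, the coordinate $v$ at a fixed
$x>0$ on the outgoing leg accumulates at the points $(\delta,y_*,z')$. Here $z'$ is the end of
the geodesic of length $\pi$ from $z_*$ with initial covector along \eqref{eq:dir}, and every
direction occurs. Since $d\Phi=d(\phi_+-t)+O(\sigma)$ there, the last assertions follow.
\end{proof}

\section{Energy Estimates and Interior Propagation}\label{sec:energy}

In this section we collect the standard facts that we use. Choose $C_L$ with $L+C_L\ge1$, and
let $\tD_m$, $m\in\R$, be the Sobolev scale of the operator $D_t^2+L+C_L$ on $L^2(M)$. Thus
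$\tD_m$ is the domain of its power $m/2$ when $m\geq0$. By interior elliptic regularity,
interpolation and duality, $\tD_m$ contains $H^m_{\mathrm{comp}}(M^\circ)$, and its elements
restrict to $H^m_{\loc}(M^\circ)$.

For sources with compact support in time, the forward solution $P_+^{-1}F$ is the convolution
of $F$ with $-1_{t>0}\sin(t\sqrt L)/\sqrt L$. It depends only on the past of $F$, and
$P_+^{-1}PU=U$ if $U\in\tD_{-N}$ has compact support in time. For a large fixed $a$ we have
$|(\tau-ia)^2-\lambda'|\gtrsim(1+\tau^2+|\lambda'|)^{1/2}$ for all real $\tau$ and all
$\lambda'\ge-C_L$. Conjugation by $e^{at}$ and the spectral theorem therefore give the energy
estimate
\begin{equation}\label{eq:energy}
F\in\tD_{m-1}\quad\Longrightarrow\quad P_+^{-1}F\in\tD_m\ \text{ locally in }t .
\end{equation}

Next put
\[
P^\sharp=D_t^2-(c_p^2+c_s^2)\nabla^*\nabla+L,\qquad\cP=PP^\sharp .
\]
The principal symbol of $P^\sharp$ is that of $P$ with the eigenvalues $q_p$ and $q_s$
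exchanged. So $\cP$ and $P^\sharp P$ have the scalar, strictly hyperbolic principal symbol
$q_pq_s$. The classical theory of such operators gives the following; see
\cite[\S\S23.1--23.2, 25.2--25.3, 26.1]{Ho} and \cite[\S5.1]{Du}.

\begin{enumerate}
\item[(I1)] Suppose that $\beta'\notin\Sigma$, or that the forward ray from $\beta'$ stays over
$M^\circ$ up to time $T$. If $F\in\cE'(M^\circ)$ has wavefront set close enough to $\beta'$,
then there is $W\in\cE'(M^\circ)$ such that, for $t<T$, $\cP W-F$ is smooth and $\WF(W)$ lies in
the forward flowout of $\WF(F)$. If $\beta'\in\Sigma$, the map $F\mapsto W$ is, at times after
$\WF(F)$, a classical Fourier integral operator associated with the flow. So is
$F\mapsto W|_{t=t_1}$, for $t(\beta')<t_1<T$. The latter, and every operator with the same
order and canonical relation, maps $H^{m-1}$ to $H^{m+2}$.
\item[(I2)] Suppose that, on an open time interval, $W$ has compact spatial support in
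$X^\circ$, $\cP W$ is smooth, and $\WF(W)$ lies in one of the four sheets of $\Sigma$. If
$W|_{t=t_1}\in H^r$ for one $t_1$, then $W\in H^r_{\loc}$ on that interval.
\item[(I3)] If a segment of a ray misses $\WF(Pu)$, then it lies in $\WF^r(u)$ or misses it.
\end{enumerate}
Statements (I1) and (I2) come from factoring $\cP$, near one sheet, into an elliptic operator
and a first order evolution operator with scalar principal symbol. The matrix lower order
terms only turn the transport equations into systems.

\section{Gaussian Beams that Miss the Edge}\label{sec:beams}

In this section we solve $\cP V=0$, modulo smooth errors, for data of high angular frequency.
Keep the notation of Section \ref{sec:miss}. Let $\chi\in C_c^\infty(\Omega)$ equal $1$ near
$w_*$. Let $\tilde\chi$ be a symbol of order $0$, supported in $\Gamma\cap\{\tau\ge1\}$, that
equals $1$ for large $\kappa$ in a smaller cone around $\kappa_*$. Then
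\[
\cT b(w)=\chi(w)\int e^{iS(w,\kappa)}\tilde\chi(\kappa)\hat b(\kappa)\,d\kappa
\]
is a Fourier integral operator of order $0$. It is associated with a canonical graph, and is
elliptic at $\gamma(0)$.

\begin{prop}\label{prop:beams}
Let $\epsilon>0$, and let $\hat b$ be a polynomially bounded function supported in
$\{|\zeta|\ge|\tau|^\epsilon\}$. There is a distribution $V$ on $\{-\delta<t<3\delta\}$ with the
following properties.
\begin{enumerate}
\item[(a)] $\WF(V)$ lies in the closure of the union of the rays $\gamma_{w_0,\kappa}$ with
$w_0\in\Omega$, $\kappa\in\Gamma$, $\zeta\neq0$. For $|t-\delta|\ge\delta/2$, $V$ is supported
in a compact subset of $X^\circ$.
\item[(b)] $\cP V$ and $V|_{t=0}-\cT b$ are smooth.
\item[(c)] If $\theta\in C_c^\infty((-\delta,3\delta))$ is constant on
$|t-\delta|\le\delta/2$, then $\theta P^\sharp V\in\tD_{-N}$ for some $N$, and
\[
P(\theta P^\sharp V)-[P,\theta]P^\sharp V\in\textstyle\bigcap_m\tD_m .
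\]
\end{enumerate}
\end{prop}

\begin{proof}
For each $(w_0,\kappa)$ we construct a beam $E=e^{i\tau\Phi}a$, with $\Phi$ as in
\eqref{eq:Phi} and a matrix amplitude $a\sim\sum_{j\geq0}|\zeta|^{-j}a_j$. At $t=0$ we prescribe
\begin{equation}\label{eq:data}
\psi=|\zeta|^{-1}\zeta\cdot z+i|w-w_0|^2,\qquad a_0=\chi\Id,\qquad a_j=0\quad(j\ge1).
\end{equation}
We first find the Taylor series of $\psi$ and the $a_j$ along the ray, one leg after another.
On a leg the ray is a graph $v=v(\ell)$, and we expand in powers of $v'=v-v(\ell)$.

\textbf{Step 1: The phase.} We solve $\partial_\ell\psi=K(\ell,v,\partial_v\psi)$ to infinite
order at $v'=0$. The coefficients of degrees $0$ and $1$ are real, and are given by the
characteristic strip. The Hessian $\mathsf H=\partial_v^2\psi$ solves a Riccati equation.
Suppose that its initial value $\mathsf H_0$ is bounded and $\im\mathsf H_0\ge c_0>0$. The
solution is $\mathsf H=\mathsf B\mathsf A^{-1}$, where $(\mathsf A,\mathsf B)$ solves the
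linearized Hamilton equations with initial value $(\Id,\mathsf H_0)$. The coefficients of these
equations are $O(\omega)$, so $\mathsf A$ and $\mathsf B$ are bounded. Since the flow is real
and symplectic,
\[
\im\langle\mathsf B\mathsf v,\mathsf A\mathsf v\rangle
=\im\langle\mathsf H_0\mathsf v,\mathsf v\rangle\ge c_0|\mathsf v|^2,\qquad\mathsf v\in\mathbb C^n .
\]
Hence $\mathsf A^{-1}$ and $\mathsf H$ are bounded, and $\im\mathsf H\ge1/C$.

The coefficients of each degree $d\ge3$ solve a linear system of ordinary differential
equations. Its matrix and its source are $O(\omega)$ once the lower coefficients are bounded.
By induction all the coefficients are bounded, and by the equations so are their
$\ell$-derivatives.

On an overlap we rewrite the series in the coordinates of the next leg, where it solves the
same eikonal equation. The bounds persist by Lemma \ref{lem:legs}. So does the positivity of
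$\im\mathsf H$, since this is a form on the normal space of the ray, and the cross sections of
both legs are uniformly transversal to the ray.

\textbf{Step 2: The amplitude.} Let $\mathsf V$ be one of the edge vector fields. It is bounded
in the coordinates of a leg. Also $x^{-1}\mathsf V\Phi$ is bounded, because
$\partial_z\phi_\pm=O(x^2)$ and $\rho\le C$. Now $x^4\cP$ is a polynomial of degree four in
such vector fields, and $(\tau x)^{-1}=\rho/|\zeta|$. It follows that
\begin{equation}\label{eq:conj}
e^{-i\tau\Phi}\,\cP\,e^{i\tau\Phi}=\tau^4\sum_{l=0}^4\big(\rho/|\zeta|\big)^l\,\cP_l ,
\end{equation}
where $\cP_l$ has order at most $l$ and bounded coefficients. The term
$\cP_0=(q_pq_s)(d\Phi)$ vanishes to infinite order on the ray. The first order part of $\cP_1$
is the linearization of $-i\rho^{-1}\cP_0$ with respect to $\psi$. The other factor of
$q_pq_s$ is bounded away from zero on the ray, so \eqref{eq:leg} gives, as Taylor series,
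\[
\cP_1=e_1\big(\partial_\ell-K'\cdot\partial_v+\mathsf C\big).
\]
Here $K'$ is the gradient of $K$ in its last argument. The scalars $e_1^{\pm1}$ and the matrix
$\mathsf C$ are bounded.

We solve the transport equations $\cP_1a_j=-\sum_{l=2}^4\rho^{l-1}\cP_la_{j+1-l}$ by induction
on $j$ and, for fixed $j$, on the degree $d$. In the variables $(\ell,v')$, the vector field in
$\cP_1$ is $\partial_\ell$ plus a term that is $O(\omega)$ and vanishes at $v'=0$. So the
coefficients of degree $d$ of $a_j$ solve a linear system whose matrix has norm at most
$C_0+C_d\,\omega(\ell)$. The constant $C_0$ is the supremum of $|\mathsf C|$ on the ray, and
does not depend on $j$ or $d$. The source is a bounded linear combination of earlier
coefficients and their $\ell$-derivatives.

By Gronwall's inequality and induction, on a leg starting at $\ell_0$, every coefficient and
every $\ell$-derivative of it is $O(e^{(C_0+1)|\ell-\ell_0|})$ times the size of the initial
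data. The total length of the legs is $O(\log(1/\sigma))$. Therefore
\begin{equation}\label{eq:amp}
\sigma^{C_1}a_j\ \text{ has bounded Taylor coefficients, with one exponent $C_1$ for all
$j$ and $d$.}
\end{equation}

\textbf{Step 3: The beam.} Apply Borel's lemma, with cutoffs independent of the parameters,
and patch the legs by a partition of unity. This gives bounded functions $\psi$ and
$\sigma^{C_1}a$ with the above expansions, depending measurably on $(w_0,\kappa)$. Cut $a$ off
to a tube of small fixed radius, on which $\im\psi\ge|v'|^2/C$. If the tube overlaps itself, we
add the contributions of its sheets. The beam $E$ is smooth and supported in
$\{x\ge\sigma/C\}$. For $|t-\delta|\ge\delta/2$ it is supported in a fixed compact subset of
$X^\circ$.

Call a family \emph{negligible} if all its derivatives are $O(\tau^{-\infty})$. We have
$|e^{i\tau\Phi}|\le e^{-|\zeta||v'|^2/C}$ and $\sigma\ge1/\tau$. So \eqref{eq:conj} and
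\eqref{eq:amp} give, for every $N$,
\[
|\cP E|\le C_N\,\tau^{4+C_1}\big(|v'|+|\zeta|^{-1}\big)^Ne^{-|\zeta||v'|^2/C}
\le C_N'\,\tau^{4+C_1-N\epsilon/2}.
\]
Each derivative, and each factor $1/x$, costs at most a fixed power of $\tau$. So $\cP E$ is
negligible, and $\theta\cP E=O(\tau^{-\infty})$ in every $\tD_m$. For the same reason, $E$ is
negligible outside any thinner tube of fixed radius, and \eqref{eq:data} gives
\[
E|_{t=0}=\chi(w)\,e^{iS(w,\kappa)-|\zeta||w-w_0|^2}\Id+\text{negligible}.
\]

\textbf{Step 4: The superposition.} Define
\[
V=\int\!\!\int_\Omega(|\zeta|/\pi)^{n/2}\,E\,\tilde\chi(\kappa)\hat b(\kappa)\,dw_0\,d\kappa .
\]
The vector field $\partial_t$ is bounded on every leg, and $\partial_t\Phi=-1+O(\sigma)$.
Integration by parts in $t$ shows that $\theta E$ and $\theta P^\sharp E$ are $O(\tau^{C-N})$
in $H^{-N}(\R;L^2(X))\subset\tD_{-N}$, with $C$ independent of $N$. So the integral converges
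there for large $N$. Each $\theta P^\sharp E$ lies in $C_c^\infty(M^\circ)$, so we may apply $P$
under the integral as a differential operator. This proves (c), and the smoothness of $\cP V$.

The integral of $(|\zeta|/\pi)^{n/2}e^{-|\zeta||w-w_0|^2}$ over $w_0\in\Omega$ equals $1$ on
$\supp\chi$, up to a negligible error. We may restrict to $t=0$ under the integral, because
$d_w\Phi\ne0$ there. This proves (b).

Finally, let $(t,w;\vartheta_0)$ lie outside the closure of the rays. Localize $E$ near $(t,w)$
and to a thin tube. There $\Phi$ and $\tau^{-C_1}a$ are bounded, $\im\Phi\ge0$, and $d\Phi$ is
close to the covector of the ray. Hence $|\tau\,d\Phi-\vartheta|\ge(\tau+|\vartheta|)/C$ for
$\vartheta$ in a cone around $\vartheta_0$. By nonstationary phase \cite[Theorem 7.7.1]{Ho},
the Fourier transform of the localized beam is $O((\tau+|\vartheta|)^{-\infty})$ in this cone.
Integrating proves (a).
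\end{proof}

\section{Diffraction of Elastic Waves}\label{sec:diffraction}

We can now prove the diffraction theorem for a source in the interior. Both theorems of the
introduction will follow from it. If $X$ is not compact, we assume that the rays involved stay
over a compact set. This is automatic for the short times in our applications.

\begin{theorem}\label{thm:source}
Let $F\in\cE'(M^\circ)$ and $\beta\in T^*M^\circ\setminus0$. Suppose that for every
$\beta'\in\WF^{m-1}(F)$:
\begin{enumerate}
\item[(i)] $\beta$ is not in the forward flowout of $\beta'$;
\item[(ii)] if the forward ray from $\beta'$ reaches the edge by time $t(\beta)$, then it is
transversal, its geometric continuations do not return to the edge by that time, and $F$ is
coinvolutive relative to $H^{m-1}$ at $\beta'$.
\end{enumerate}
Then $\beta\notin\WF^r(P_+^{-1}F)$ for all $r<m$.
\end{theorem}

\begin{proof}
By \eqref{eq:energy} and a microlocal partition of unity, we may assume that $\WF(F)$ lies in
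as small a conic neighborhood as we like of one such $\beta'$. Suppose first that
$\beta'\notin\Sigma$, or that its ray does not reach the edge by time $t(\beta)$. Take $W$ from
(I1), with $T$ slightly larger than $t(\beta)$. By \eqref{eq:energy}, $P_+^{-1}F-P^\sharp W$ is
smooth on $M^\circ$ for $t<T$. Hence $\beta\notin\WF(P_+^{-1}F)$.

Now suppose that the ray $\gamma$ from $\beta'$ does reach the edge. Choose $\delta$ small, and
translate time so that $\gamma$ arrives at $t=\delta$ and $t(\beta')<-2\delta$. Choose
$\Omega,\Gamma$ small, and then $\WF(F)$ close to $\beta'$. Take $W$ from (I1) with
$T=\delta/2$. Modulo smooth functions, $W|_{t=0}=\cT b$ with $b=\cR F\in\cE'(\R^n)$. Here $\cR$
is the operator $F\mapsto W|_{t=0}$ followed by a microlocal inverse of $\cT$.

\textbf{Step 1: Coinvolutivity as a weight.} Consider the Fourier integral operators with the
same order and canonical relation as $\cR$. They map $H^{m-1}$ to $H^{m+2}$. Let $\cR'$ be one
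of them, and let $A$ be as in Definition \ref{def:coinv}. The rays with $\zeta=0$ lie in
$\cF_I$, so the principal symbol of $\cR'A$ vanishes at $\zeta=0$. Taylor's formula for the
symbol gives
\[
\cR'A=\cR_0+\sum_{j=1}^f\zeta_j(D)\,\cR_j ,
\]
with $\cR_0,\dots,\cR_f$ in the same class. Iterating, we find an $N$ such that
\begin{equation}\label{eq:weight}
\langle\zeta\rangle^{-N}\langle\kappa\rangle^{m+2}\,\hat b\in L^2(\R^n).
\end{equation}

\textbf{Step 2: The splitting.} Choose $\epsilon>0$ with $m-N\epsilon\ge r$. Write $b=b'+b''$,
where $\hat b'$ is the restriction of $\hat b$ to $\{|\zeta|<|\tau|^\epsilon\}$. Then
$b'\in H^{r+2}$ by \eqref{eq:weight}. Let $V$ be given by Proposition \ref{prop:beams} for
$b''$. For $-\delta<t<\delta/2$, the difference $W-V$ satisfies the hypotheses of (I2). Its
value at $t=0$ is $\cT b'\in H^{r+2}$, modulo a smooth function. So $W-V\in H^{r+2}_{\loc}$ on
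this interval.

\textbf{Step 3: Gluing.} Let $\theta_1(t)$ fall from $1$ to $0$ inside $(-\delta/2,0)$, and let
$\theta_2(t)$ do so inside $(2\delta,5\delta/2)$. Put
\[
U=\theta_1P^\sharp W+(\theta_2-\theta_1)P^\sharp V .
\]
By Proposition \ref{prop:beams}(c), modulo $\bigcap_j\tD_j$ we have
\[
PU=F+F_1+F_2,\qquad F_1=[P,\theta_1]P^\sharp(W-V),\qquad F_2=[P,\theta_2]P^\sharp V .
\]
So $P_+^{-1}F=U-P_+^{-1}F_1-P_+^{-1}F_2$, modulo a function that is smooth on $M^\circ$.

By (i), Lemma \ref{lem:legs} and Proposition \ref{prop:beams}(a), we have $\beta\notin\WF(U)$
when the neighborhoods are small. By Step 2, $F_1\in H^{r-1}_{\mathrm{comp}}(M^\circ)$, so
$P_+^{-1}F_1\in H^r_{\loc}(M^\circ)$ by \eqref{eq:energy}. Finally, $F_2\in\cE'(M^\circ)$, and
$\WF(F_2)$ is as close as we like to the geometric continuations of $\gamma$. Up to time
$t(\beta)$, the forward rays from $\WF(F_2)$ therefore avoid both $\beta$ and the edge. The
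first paragraph of the proof gives $\beta\notin\WF(P_+^{-1}F_2)$.
\end{proof}

\section{Domains}\label{sec:domains}

In this section we pass from Theorem \ref{thm:source} to the formulation of \cite{K}. This is
the only section that uses \eqref{eq:form}. We work in a product neighborhood
$[0,x_0)\times\{|y|<y_0\}\times Z$ of a fiber. There the quadratic form of $L$ is a sum of terms
\begin{equation}\label{eq:terms}
\langle\mathsf c\,\mathsf Vv,\mathsf V'v\rangle,\qquad
\mathsf V,\mathsf V'\in\{\partial_x,\ \partial_y,\ x^{-1}\partial_z,\ x^{-1}\},
\qquad\mathsf c\ \text{smooth},
\end{equation}
and each $\mathsf V$ maps $\cD$ to $L^2$. After a smooth bundle automorphism, we may assume
that the $L^2$ inner product is invariant under translation in $y$.

The first lemma says that position and tangential momentum change with finite speed. Its
second part is an easy case of the commutator arguments of \cite{V,MVW}.

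\begin{lemma}\label{lem:speed}
There is a constant $C$ with the following properties. Let $F\in\cE'(M^\circ)$ be supported in
$\{t\ge t',\ |(x,y)|\le a\}$, and let $u=P_+^{-1}F$. As long as $a+C(t-t')$ is small:
\begin{enumerate}
\item[(a)] $u$ is supported in $\{|(x,y)|\le a+C(t-t')\}$;
\item[(b)] if $\eta/\tau$ lies in a closed set $\mathsf E$ on $\WF(F)\cap\Sigma$, then
$\operatorname{dist}(\eta/\tau,\mathsf E)\le C(t-t')$ on $\WF(u)\cap\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By density we may take $F$ smooth. Let $\varphi(x,y)$ be smooth, zero on $\supp F$ and
constant outside a compact part of the chart, with $|d\varphi|\le1$. For large $N$,
\eqref{eq:terms} gives
$\|(e^{N\varphi}Le^{-N\varphi}-L)v\|\le CN(\|v\|_{\cD}+N\|v\|)$. So the energy norm
$\|\partial_tv\|+\|v\|_{\cD}+N\|v\|$ of $v=e^{N\varphi}u$ is $O(e^{CN(t-t')})$. Letting
$N\to\infty$ shows that $u=0$ where $\varphi>C(t-t')$.

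(b) After removing an elliptic part by (I1), we may assume that $\WF(F)$ is as close to $\Sigma$
as we like. Then $\tau\ne0$ on it, so $u\in H^{-N}_{\loc}(\R;\cD)$ for some $N$. Suppose that
$\operatorname{dist}(\nu_1,\mathsf E)>C(t_1-t')$, and put
\[
\varphi=C(t_1-t)+2\varepsilon-(|\eta/\tau-\nu_1|^2+\varepsilon^2)^{1/2}.
\]
For small $\varepsilon$, the set $\{\varphi\ge0\}$ misses $\WF(F)$. Take real cutoffs $\chi$,
supported in $(0,\infty)$, and $\theta$, supported near $1$ or near $-1$. Let $A$ and $B$ be the
semiclassical Weyl quantizations, in the variables $(t,y)$ only, of
\[
\theta(\tau)^2\int_0^{\varphi}\chi^2\qquad\text{and}\qquad\theta(\tau)\chi(\varphi).
\]
By (a), cutting these off to the chart and to bounded times changes their action on $u$ by
$O(\hbar^\infty)$. Also $AF$ and $BF$ are $O(\hbar^\infty)$.

Write $\|v\|_\hbar^2=\int(\hbar^2\|v\|_{\cD}^2+\|v\|^2)\,dt$. Let $B'$ be an operator like $B$,
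elliptic on the supports of both symbols. The operators $A,B$ commute with the $\mathsf V$ in
\eqref{eq:terms}, so only the coefficients $\mathsf c$ contribute to their commutators with
$L$. The leading part of $i\hbar^{-1}[\hbar^2P,A]$ is thus
$B(\pm2C\tau+\partial_\eta\varphi\cdot\hbar^2\partial_yL)B$. Pairing this commutator with $u$,
and pairing $\hbar^2PBu$ with $Bu$, we obtain
\[
C\|Bu\|^2\le C_0\|Bu\|_\hbar^2+\mathsf r,\qquad
\|Bu\|_\hbar^2\le C_0\|Bu\|^2+\mathsf r,\qquad
\mathsf r=O(\hbar)\|B'u\|_\hbar^2+O(\hbar^\infty),
\]
with $C_0$ independent of $C$. For $C>C_0^2$ this gives $\|Bu\|_\hbar^2=O(\mathsf r)$. Iterating
from the initial polynomial bound, we get $Bu=O(\hbar^\infty)$. So $\WF(u)$ has no point with
$t=t_1$ and $\eta/\tau=\nu_1$.
\end{proof}

Now put $\tD=\tD_1$ and $\tD'=\tD_{-1}$. For an integer $m\ge0$, the space $H^m_{b,\tD}$
consists of the sections that remain in $\tD$ under up to $m$ vector fields tangent to
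$\partial M$. The space $H^m_{b,\tD'}$ is defined in the same way. Other orders are obtained by
interpolation and by the duality $(H^m_{b,\tD})'=H^{-m}_{b,\tD'}$. Locally, tangent vector
fields map $\tD$ to $L^2$ and $L^2$ to $\tD'$. Over the interior, $H^{m-1}_{b,\tD}$ and
$H^{m+1}_{b,\tD'}$ are locally equal to $H^m$.

\begin{lemma}\label{lem:b}
For $m\ge0$ we have $\tD_{m+1}\subset H^m_{b,\tD,\loc}$. For every real $m$, if
$F\in H^m_{b,\tD'}$ has compact support, then $\WF^m(P_+^{-1}F)\cap\Sigma=\emptyset$.
\end{lemma}

\begin{proof}
The tangent vector fields are generated by $\partial_t$, $\partial_y$, $x\partial_x$ and the
vector fields on $Z$. Their flows locally preserve $\tD$, and they deform the coefficients in
\eqref{eq:terms} smoothly. The method of difference quotients therefore applies to the coercive
form of $D_t^2+L+C_L$. It shows that, for integers $m\ge0$,
\[
v\in\tD,\quad(D_t^2+L+C_L)v\in H^m_{b,\tD',\loc}\quad\Longrightarrow\quad v\in H^m_{b,\tD,\loc}.
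\]
Since $L^2\subset H^1_{b,\tD',\loc}$ and $H^{m-2}_{b,\tD,\loc}\subset H^m_{b,\tD',\loc}$, the
first claim follows by induction and interpolation.

If $m\le0$, duality now gives $F\in\tD_{m-1}$, and \eqref{eq:energy} applies. If $m\ge0$, then
$\langle D_t\rangle^mF\in\tD_{-1}$. As $P_+^{-1}$ is a convolution in $t$, we get
$P_+^{-1}F\in H^m_{\loc}(\R;L^2(X))$. This suffices because $\tau\ne0$ on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (I3), it is enough to treat one point $\beta\in\cF^\bullet_{O,\alpha}$ close to the edge. Let
$\theta(t)$ rise from $0$ to $1$ inside $\mathbf I$. Let $\varphi\in C_c^\infty(M^\circ)$ be
supported near the base point of $\beta$, and let $v$ be the backward solution of $Pv=\varphi$.
By Lemmas \ref{lem:speed}(a) and \ref{lem:b}, for $t\ge\min\mathbf I$ it is supported near the
fiber of $\alpha$ and lies in $H^\infty_{b,\tD}$. Hence
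$\langle u,\varphi\rangle=\langle\theta u,Pv\rangle=\langle[P,\theta]u,v\rangle$. Let
$\chi(x,y)$ be a cutoff equal to $1$ on the supports of all these $v$. Near the base point of
$\beta$, we have shown that
\[
u=P_+^{-1}F_0+P_+^{-1}F_1,\qquad F_j=\chi[P,\theta]u_j .
\]
Since $F_0\in H^m_{b,\tD'}$, the first term is in $H^m$ at $\beta$ by Lemma \ref{lem:b}.

Commuting an operator with one of the $A_i$ of Definition \ref{def:coinv} does not raise its
order. So $F_1$ and its microlocalizations are coinvolutive relative to $H^{m-1}$ on
$\cF_I^p\cup\cF^s_I$. Also, $u_1=u-u_0$ is in $H^m$ on the rays $\cF^\bullet_{I,\alpha'}$ with
$\alpha'\sim_G\alpha$. So $\WF^{m-1}(F_1)$ misses these rays.

Let $\bar\eta$ be the momentum of $\alpha$. Fix $\varepsilon>0$, depending only on $\alpha$, so
that $\Delta$ is bounded below near the fiber, for both speeds, when
$|\eta/\tau-\bar\eta|\le2\varepsilon$. Split $F_1=F'+F''$ microlocally, with
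$|\eta/\tau-\bar\eta|\le2\varepsilon$ on $\WF(F')$ and $|\eta/\tau-\bar\eta|\ge\varepsilon$ on
$\WF(F'')\cap\Sigma$. If $\mathbf I$ and $t(\beta)$ are close enough to $t(\alpha)$, Lemma
\ref{lem:speed}(b) gives $\beta\notin\WF(P_+^{-1}F'')$. By \eqref{eq:once}, $F'$ satisfies
hypothesis (ii) of Theorem \ref{thm:source}. It satisfies (i) because the only rays that
continue geometrically to $\cF^\bullet_{O,\alpha}$ are the $\cF^\bullet_{I,\alpha'}$ above.
That theorem completes the proof.
\end{proof}

The same proof applies to $\alpha\in\cH^s$ and $\bullet=s$, provided that $u_1\in H^m$
microlocally on $\Sigma_p$.

\section{Application to the fundamental solution}\label{sec:fund}

In this section we check the hypotheses of Theorem \ref{thm:source} for $F=\delta_{t_0,o}$.

\begin{proof}[Proof of Theorem \ref{thm:fund}]
\textbf{Step 1: The rays from the pole.} Put $d=x(o)$. For $t-t_0\le\Lambda d$, equation
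\eqref{eq:ham} shows that along a ray from the pole $x=O(d)$, $\Delta$ varies by $O(d)$, and
$\dot x^2\le c^2\Delta+O(d)$. If the ray reaches the edge at time $\bar t$, the mean value
theorem gives
\begin{equation}\label{eq:time}
c^2\Delta\ge d^2/(\bar t-t_0)^2-O(d)\ge\Lambda^{-2}-O(d).
\end{equation}
So \eqref{eq:once} and Lemmas \ref{lem:phi} and \ref{lem:legs} apply to all such rays when $d$
is small.

\textbf{Step 2: The source is coinvolutive.} Let $\beta'$ be the initial point of such a ray.
Define $\cT'$ by
\[
\widehat{\cT'F}(\tau,\eta,\xi,\zeta)=\int e^{-i(S(w,\tau,\eta,\zeta)-\tau t+\xi x)}\,a\,F\,dt\,dw,
\]
where $a$ is a symbol of order $0$ that cuts off to a conic neighborhood of $\beta'$. As in
Section \ref{sec:miss}, the phase is nondegenerate for small $x$. So $\cT'$ is a Fourier integral
operator of order $0$, elliptic at $\beta'$. By Lemma \ref{lem:phi} it carries $\cF_I$ to
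$\{\xi=\zeta=0\}$.

For $F=\delta_{t_0,o}$ the integral is a bounded function, which we write as
$(1+\xi^2+|\zeta|^2)^n\hat v$. There are $n-f$ variables $(\tau,\eta)$, so $v\in H^{m-1}$
whenever $m-1<-(n-f)/2$. By Egorov's theorem, $\xi$ and the $\zeta_j$ are conjugate under
$\cT'$ to operators as in Definition \ref{def:coinv}. Hence $\delta_{t_0,o}$ is coinvolutive
relative to $H^{m-1}$ at $\beta'$ for all
\[
m<-n/2+1+f/2 .
\]

\textbf{Step 3: Proof of (b).} By Theorem \ref{thm:source}, $\WF^r(u)$ lies in the union of $\cL$
and the geometric continuations of its rays. These continuations lie in $\overline{\cL}$, by
Lemma \ref{lem:legs} with $w_0=o$.

By Lemma \ref{lem:phi}, for each small $\bar\eta$ exactly one incoming ray of each type passes
through the pole. When $|\bar\eta|^2=O(d)$, it arrives after the time $d/c+O(d^2)$. By
\eqref{eq:time}, the first ray of either type to arrive has $|\bar\eta|^2=O(d)$. Since
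$c_p\ne c_s$, no other ray from the pole has the same $(\bar t,\bar y,\bar\eta)$. This proves the
second assertion of (b).

\textbf{Step 4: Proof of (a).} Let $m<-n/2+1$. Then $\delta_o\in H^{m-1}_{\mathrm{comp}}(X^\circ)$,
and the spectral theorem gives $u\in C(\R;H^m_{\loc}(X^\circ))$. As $m<0$, this implies
$u\in H^m_{\loc}(M^\circ)$. Since $u=0$ for $t<t_0$, (I3) shows that the backward ray from a
point of $\WF(u)$ meets the pole or the edge. Along a ray from the pole, (I3) also shows that
$u$ agrees microlocally with $P^\sharp W$, where $W$ is given by (I1) for a microlocalization
of $\delta_{t_0,o}$. This is a Lagrangian distribution along $\cL$.

\textbf{Step 5: Proof of (c).} Fix a small $\varepsilon>0$. Split $\delta_{t_0,o}=F'+F''$, with
$|\eta/\tau|\le2\varepsilon$ on $\WF(F')$ and $|\eta/\tau|\ge\varepsilon$ on
$\WF(F'')\cap\Sigma$. Consider the times $t-t_0\le(1+\varepsilon')d/c_p$. If $\varepsilon'$ and
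then $d$ are small, they extend beyond the first arrival. By \eqref{eq:time}, no ray from
$\WF(F'')$ reaches the edge during them. So Theorem \ref{thm:source}, applied with every $m$,
gives $\WF(P_+^{-1}F'')\subset\cL$ for $t>t_0$. By Lemma \ref{lem:speed}(b),
$|\eta/\tau|\le3\varepsilon$ on $\WF(P_+^{-1}F')\cap\Sigma$. A ray that issues from the edge with
such a momentum is transversal. Together with (a), this proves (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{CT} J. Cheeger and M. Taylor, \emph{On the diffraction of waves by conical
singularities I, II}, Comm. Pure Appl. Math. \textbf{35} (1982), 275--331, 487--529.

\bibitem{De} N. Dencker, \emph{On the propagation of polarization sets for systems of real
principal type}, J. Funct. Anal. \textbf{46} (1982), 351--372.

\bibitem{Du} J. J. Duistermaat, \emph{Fourier Integral Operators}, Birkh\"auser, 1996.

\bibitem{H1} P. Hintz, \emph{Semiclassical propagation through cone points}, arXiv:2101.01008.

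\bibitem{H2} P. Hintz, \emph{Local theory of wave equations with timelike curves of conic
singularities}, arXiv:2405.10669.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I--IV},
Springer, 1983--1985.

\bibitem{K} V. Katsnelson, \emph{Diffraction of elastic waves by edges}, Ann. Inst. Fourier
\textbf{68} (2018), 1447--1517. Statements are numbered as in arXiv:1611.06994.

\bibitem{LRT} H. Liu, O. Runborg and N. M. Tanushev, \emph{Error estimates for Gaussian beam
superpositions}, Math. Comp. \textbf{82} (2013), 919--952.

\bibitem{MVW} R. Melrose, A. Vasy and J. Wunsch, \emph{Propagation of singularities for the wave
equation on edge manifolds}, Duke Math. J. \textbf{144} (2008), 109--193.

\bibitem{MVW2} R. Melrose, A. Vasy and J. Wunsch, \emph{Diffraction of singularities for the
wave equation on manifolds with corners}, Ast\'erisque \textbf{351} (2013).

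\bibitem{MW} R. Melrose and J. Wunsch, \emph{Propagation of singularities for the wave equation
on conic manifolds}, Invent. Math. \textbf{156} (2004), 235--299.

\bibitem{R} J. Ralston, \emph{Gaussian beams and the propagation of singularities}, in Studies
in Partial Differential Equations, MAA Stud. Math. \textbf{23} (1982), 206--248.

\bibitem{V} A. Vasy, \emph{Propagation of singularities for the wave equation on manifolds with
corners}, Ann. of Math. (2) \textbf{168} (2008), 749--812.

\end{thebibliography}

\end{document}
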